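\documentclass[reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\eps{\varepsilon}

\begin{document}
\title{Tur\'an and Ramsey theorems for linear triple systems\\ without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gy\'arf\'as and S\'ark\"ozy proved that every large linear triple system with $n$ vertices and $\delta n^2$ triples contains any prescribed \emph{$s$-configuration}. Their theorem includes the $(6,3)$-theorem of Ruzsa and Szemer\'edi, and their proof rests on the Regularity Lemma.

We give a short proof from first principles. It uses no regularity lemma, no removal lemma and no convexity inequality. The one tool is a covering lemma, proved by a greedy count: in a properly edge-colored graph with $n$ vertices and $n$ colors, the vertex sets of boundedly many color classes span all but $\eps n^2$ of the edges. The Ramsey theorem for \emph{extended $s$-configurations} follows as well.
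\end{abstract}

\section{Introduction}

\subsection{Tur\'an-type problems}

A triple system is \emph{linear} if no pair of vertices lies in two triples. Brown, Erd\H{o}s and S\'os \cite{BES} conjectured that for each fixed $k\ge3$, a large linear triple system with $n$ vertices and $\delta n^2$ triples has $k$ triples on at most $k+3$ vertices. The case $k=3$ is the $(6,3)$-theorem of Ruzsa and Szemer\'edi \cite{RS}. Approximate versions for larger $k$ were obtained by S\'ark\"ozy and Selkow \cite{SS} and by Conlon, Gishboliner, Levanzov and Shapira \cite{CGLS}. Gy\'arf\'as and S\'ark\"ozy \cite{GS} developed the method of \cite{SS} so that it forces a single prescribed subsystem. We recall their definitions.

An \emph{$s$-pattern} is a forest $H$ formed as the union of edge-disjoint matchings $M^1,\dots,M^s$, such that each edge of $M^i$ has an endpoint that is not covered by $M^{i+1}\cup\dots\cup M^s$. A \emph{copy} of $H$ in an edge-colored graph is an embedding of $H$ under which each $M^i$ is monochromatic and different $M^i$ get different colors. To turn $H$ into an \emph{$s$-configuration}, take $s$ new points and add the $i$-th of them to every edge of $M^i$. For instance, the path with edge colors $a,b,a$ is a $2$-pattern, and it gives the triangle of the $(6,3)$-theorem.

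The main result of \cite{GS} is the following. (Linearity is a standing assumption there.)

\begin{theorem}[{\cite[Theorem 1.3]{GS}}]\label{conf}
Let $\delta>0$ and let $\mathcal H$ be an $s$-configuration. If $n$ is large enough, then $\mathcal H$ is contained in every linear triple system with $n$ vertices and at least $\delta n^2$ triples.
\end{theorem}

It comes from a statement about graphs, whose $aba$ case is known as the induced matching lemma.

\begin{theorem}[{\cite[Theorem 1.4]{GS}}]\label{patt}
Let $\delta,c>0$ and let $H$ be an $s$-pattern. If $n$ is large enough, then there is a copy of $H$ in every properly edge-colored graph with $n$ vertices, at least $\delta n^2$ edges and at most $cn$ colors.
\end{theorem}

The difficulty of both theorems lies in finding one color class whose vertex set spans quadratically many edges. In \cite{SS,GS} this is done with the Regularity Lemma, following Szemer\'edi's proof of the induced matching lemma (see \cite[Theorem 3.2]{KS}). One could quote the triangle removal lemma instead, but that only moves the difficulty. Fox \cite{F} proved the removal lemma without Szemer\'edi's lemma, using superregular tuples, a shattering lemma and an entropy increment.

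Here the required color class comes from Lemma \ref{cover}, which has a direct proof. We choose colors in rounds and keep track of a single number: how many \emph{pairs of vertices}, adjacent or not, lie in the vertex set of a chosen color class. We have not found this argument in the literature, but several of its ingredients are familiar. Fox's proof, the closest in spirit, also refines a partition using a large rectangle inside a pair of parts. Partitions generated by the neighborhoods of a few vertices appear in the work of Ishigami \cite{I} and Tao \cite{T}. Discarding the edges of a matching in the parts that it barely meets is a step of Szemer\'edi's proof. Finally, embedding the pattern along a nested sequence of vertex sets is the scheme of \cite{SS,GS}. Our gain is in simplicity only: the bounds are still of tower type, and for the triangle they are weaker than those of \cite{F}.

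\subsection{Ramsey theory on Steiner triples}

A \emph{Steiner triple system} STS$(n)$ is a system of triples, called blocks, on $n$ points in which every pair lies in exactly one block. Following \cite{GGHWW}, a linear triple system is \emph{$t$-Ramsey} if it has a monochromatic copy in every $t$-coloring of the blocks of every large enough STS$(n)$. By Theorem \ref{conf}, all $s$-configurations have this property.

An \emph{extended $s$-configuration} arises from the $s$-configuration of a pattern $H$ by adding one triple $uvz$, where $u$ and $v$ lie in different components of $H$ and $z$ is a new point. An example is the \emph{wicket}, which consists of three rows and two columns of a $3\times3$ array. Solymosi \cite{So} has shown that density alone forces a wicket. For the whole class we recover the second general theorem of \cite{GS}.

\begin{theorem}[{\cite[Theorem 1.8]{GS}}]\label{ramsey}
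For all $s,t\ge1$, every extended $s$-configuration is $t$-Ramsey.
\end{theorem}

Section 2 contains the covering lemma and its one consequence that we need. Theorems \ref{conf} and \ref{patt} are proved in Section 3, and Theorem \ref{ramsey} in Section 4. No outside result is used.

\section{Tools}

Call a properly edge-colored simple graph \emph{$n$-bounded} if it has at most $n$ vertices and at most $n$ colors. This property passes to subgraphs with the same $n$. For a color $x$, let $V_x$ be the set of endpoints of the edges of color $x$. A vertex set \emph{spans} an edge if it contains both endpoints.

\begin{lemma}[Covering lemma]\label{cover}
For every $\eps>0$ there is a $K=K(\eps)$ such that every $n$-bounded graph has a set $C$ of at most $K$ colors for which all but at most $2\eps n^2$ edges are spanned by some $V_x$ with $x\in C$.
\end{lemma}

\begin{proof}
For a set $C$ of colors put
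\[
U(C)=\bigcup_{x\in C}V_x\times V_x ,
\]
and call an edge $uv$ \emph{uncovered} if $(u,v)\notin U(C)$. We show that if more than $2\eps n^2$ edges are uncovered, then adding at most $4^{|C|}$ colors to $C$ enlarges $U(C)$ by more than $\eps^3n^2$ pairs. This proves the lemma. Indeed, start from $C=\emptyset$ and repeat the step as long as possible. Since $|U(C)|\le n^2$, we stop after at most $\eps^{-3}$ rounds, and then $|C|$ is bounded in terms of $\eps$ alone.

Put two vertices in the same \emph{class} if they belong to exactly the same sets $V_x$, $x\in C$. A \emph{cell} is a product $A\times B$ of two classes, possibly equal. There are at most $4^{|C|}$ cells, and each of them is either contained in $U(C)$ or disjoint from it.

For every class $A$ and every color $x$ of the graph with $|V_x\cap A|<\eps|A|$, mark the edges of color $x$ that meet $A$. These edges form a matching, so there are fewer than $\eps|A|$ of them. Summing over classes and colors, at most $\eps n^2$ edges are marked. Hence more than $\eps n^2$ edges are both uncovered and unmarked. The cells containing these edges are disjoint from $U(C)$, and their total size exceeds $\eps n^2$.

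In each such cell $A\times B$ choose one unmarked edge, and add its color $x$ to $C$. As the edge is unmarked, $|V_x\cap A|\ge\eps|A|$ and $|V_x\cap B|\ge\eps|B|$. So $V_x\times V_x$ contains at least $\eps^2|A||B|$ pairs of the cell. Altogether $U(C)$ gains more than $\eps^3n^2$ pairs.
\end{proof}

The induced matching lemma is already visible: if each $V_x$ spans only edges of color $x$, then the graph has at most $2\eps n^2+Kn/2$ edges. For general patterns we use the next statement, which takes the place of \cite[Lemma 2.3]{GS}.

\begin{lemma}\label{step}
For every $\delta>0$ there is an $\eta>0$ such that the following holds for large $n$. Every $n$-bounded graph with at least $\delta n^2$ edges has a color $x$ and a vertex set $W$ such that
\begin{itemize}
\item $W$ spans at least $\eta n^2$ edges,
\item each vertex of $W$ is joined by an edge of color $x$ to a vertex outside $W$.
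\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{cover} with $\eps=\delta/4$, some $V_x$ spans at least $\delta n^2/(2K)$ edges. At most $n/2$ of them have color $x$, so for large $n$ at least $\delta n^2/(4K)$ have other colors. Form $W$ by choosing one endpoint of each edge of color $x$, uniformly and independently. Each of those other edges is spanned by $W$ with probability $1/4$. Thus some choice of $W$ works with $\eta=\delta/(16K)$.
\end{proof}

\section{Proof of Theorems \ref{conf} and \ref{patt}}

\begin{proof}[Proof of Theorem \ref{conf} from Theorem \ref{patt}]
Put each vertex into a set $X$ independently with probability $1/3$. A triple has exactly one vertex in $X$ with probability $4/9$, so we can fix an $X$ for which at least $4\delta n^2/9$ triples do. Replace each such triple $uvx$, where $x\in X$, by the edge $uv$ with color $x$. By linearity these edges are distinct and their coloring is proper. Theorem \ref{patt} with $c=1$ gives a copy of the pattern of $\mathcal H$. Its vertices lie outside $X$ and its colors are distinct points of $X$, so the corresponding triples form $\mathcal H$.
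\end{proof}

Let $H$ be an $s$-pattern. In each edge of $M^i$ fix an endpoint that is not covered by $M^{i+1}\cup\dots\cup M^s$. Call it the \emph{tip} of the edge, and call the other endpoint the \emph{base}. A vertex that is not the tip of any edge is a \emph{root}. All other edges at the tip of an edge of $M^i$ belong to $M^1\cup\dots\cup M^{i-1}$. Consequently no vertex is the tip of two edges, and
\begin{equation}\label{order}
\text{each base of $M^i$ is a root or a tip of some $M^j$ with $j>i$.}
\end{equation}

We prove Theorem \ref{patt} in a stronger form, in which the roots may be prescribed. This takes no extra work and will be used in Section 4.

\begin{lemma}\label{embed}
For every $\delta>0$ and $s\ge1$ there is an $\eta>0$ such that the following holds for large $n$. Every $n$-bounded graph $G$ with at least $\delta n^2$ edges has a vertex set $W$, spanning at least $\eta n^2$ edges, such that for every $s$-pattern $H$, every injection of the roots of $H$ into $W$ extends to a copy of $H$ in $G$.
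\end{lemma}

\begin{proof}
Put $W_0=V(G)$. For $i=1,\dots,s$, apply Lemma \ref{step} to the subgraph induced by $W_{i-1}$. We obtain a color $x_i$ and a set $W_i\subset W_{i-1}$ spanning at least $\eta_in^2$ edges, where $\eta_i>0$ depends only on $\delta$ and $i$. Each vertex of $W_i$ has its $x_i$-neighbor in $W_{i-1}\setminus W_i$. In particular $W_i$ spans no edge of color $x_i$, so the colors $x_1,\dots,x_s$ are distinct. Take $W=W_s$ and $\eta=\eta_s$.

Given an injection of the roots into $W_s$, we place the tips of $M^s,M^{s-1},\dots,M^1$ in this order. Suppose that when we reach $M^i$, the vertices placed so far have distinct images in $W_i$. By (\ref{order}) they include all bases of $M^i$. Send the tip of each edge of $M^i$ to the $x_i$-neighbor of the image of its base. The new images are distinct, because $M^i$ and the edges of color $x_i$ are both matchings. They lie in $W_{i-1}\setminus W_i$, so they avoid all earlier images, and we can go on to $M^{i-1}$. At the end $H$ is embedded, with $M^i$ in color $x_i$.
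\end{proof}

\begin{proof}[Proof of Theorem \ref{patt}]
The graph is $N$-bounded for $N=\lceil c\rceil n$, and it has at least $(\delta/\lceil c\rceil^2)N^2$ edges. The set $W$ given by Lemma \ref{embed} spans at least $\eta N^2$ edges, so for large $n$ it has room for the roots of $H$.
\end{proof}

\section{Proof of Theorem \ref{ramsey}}

As in \cite{GS}, we eliminate the $t$ colors of the blocks one at a time. To tell them apart from the colors of a proper coloring, we call them \emph{paints}.

Let $\mathcal C$ be the extended $s$-configuration given by the $s$-pattern $H$ and its vertices $u,v$, and put $h=|V(H)|$. Consider a painted STS$(n)$ with no monochromatic copy of $\mathcal C$. Give each pair $ab$ of points the paint of its block, and write $f(a,b)$ for the third point of that block.

\begin{lemma}\label{elim}
For every $\delta>0$ there is a $\gamma=\gamma(\delta,s,h)>0$ such that the following holds for large $n$. Let $A,B$ be disjoint sets of points such that at least $\delta n^2$ pairs in $A\times B$ have the same paint, say red. Then there are $A'\subset A$ and $B'\subset B$, both of size at least $\gamma n$, with at most $(s+2h)n$ red pairs in $A'\times B'$.
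\end{lemma}

\begin{proof}
The red pairs $ab\in A\times B$, colored by $f(a,b)$, form an $n$-bounded bipartite graph. Take $\eta$ and $W$ from Lemma \ref{embed}. Since $W$ spans at least $\eta n^2$ edges, it has at least $\eta n$ points in each of $A$ and $B$.

The disjoint union of $m=\lfloor\eta n/h\rfloor$ copies of $H$, all using the same $s$ colors, is again an $s$-pattern. Each of its components is a tree with one tip per edge, and so has exactly one root. By placing that root in $W\cap A$ or in $W\cap B$, we decide which way round the component is embedded. As $u$ and $v$ lie in different components, we can therefore embed the union so that all copies of $u$ are in $A$ and all copies of $v$ are in $B$.

The colors $x_1,\dots,x_s$ of this embedding are points of the Steiner system. Drop the at most $s$ copies of $H$ that contain one of these points. Let $H_1,\dots,H_k$ be the remaining copies, and let $u_i,v_i$ be the images of $u,v$ in $H_i$. Put $A'=\{u_1,\dots,u_k\}$ and $B'=\{v_1,\dots,v_k\}$. For large $n$ we have $k\ge m-s\ge\gamma n$ with $\gamma=\eta/(2h)$.

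Suppose that $u_iv_j$ is red, and let $z=f(u_i,v_j)$. The component of $u_i$ in $H_i$, together with the other components taken from $H_j$, is a copy of $H$. Its blocks and the block $u_iv_jz$ form a red copy of $\mathcal C$ unless
\[
z\in\{x_1,\dots,x_s\}\cup V(H_i)\qquad\text{or}\qquad z\in V(H_j).
\]
Any two points of a block determine the third. So the first case occurs for at most $s+h$ values of $j$ for each $i$, and the second for at most $h$ values of $i$ for each $j$. Hence at most $(s+2h)k\le(s+2h)n$ pairs are red.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ramsey}]
Suppose that $n$ is large and there is no monochromatic $\mathcal C$. Start with disjoint sets $A_0,B_0$ of size at least $\gamma_0n$, where $\gamma_0=1/3$. Assume that for some $i<t$ we have disjoint sets $A_i,B_i$ of size at least $\gamma_in$, and $i$ paints that each occur on at most $(s+2h)n$ pairs of $A_i\times B_i$. The most frequent paint occurs on at least $\gamma_i^2n^2/t$ of these pairs, so it is not one of those $i$ paints. Lemma \ref{elim}, applied to this paint, gives $A_{i+1}\subset A_i$ and $B_{i+1}\subset B_i$ with the same property for $i+1$ paints, where $\gamma_{i+1}>0$ does not depend on $n$. After $t$ steps
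\[
\gamma_t^2n^2\le|A_t||B_t|\le t(s+2h)n,
\]
which is false for large $n$.
\end{proof}

\end{document}
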